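\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{defin}[tm]{Definition}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\M}{\mathcal M}

\title{Boundedness and dynamics of a chemotaxis-haptotaxis system\\ with tissue remodeling in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Chaplain-Lolas model of cancer invasion, a parabolic-ODE system in which moving cells compete with a tissue that regrows but does not diffuse. In every space dimension, we prove that all classical solutions are global and bounded if the ratio of the chemotactic sensitivity to the proliferation rate is below a constant depending only on the domain. There is no restriction on haptotaxis, on the remodeling rate or on the size of the data. If the proliferation rate is large, the cells drive the tissue to extinction.
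\end{abstract}

\section{Introduction}

This paper deals with the global existence and the large time behavior of classical solutions of
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w) & x\in\Omega,\ t>0,\\
v_t=\Delta v-v+u & x\in\Omega,\ t>0,\\
w_t=-vw+\eta w(1-u-w) & x\in\Omega,\ t>0,\\
\frac{\partial u}{\partial n}-\chi u\frac{\partial v}{\partial n}-\xi u\frac{\partial w}{\partial n}=\frac{\partial v}{\partial n}=0 & x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x) & x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^N$, $N\ge1$, is a smooth bounded domain with outer normal $n$, and $\chi,\xi\ge0$ and $\mu,\eta>0$ are constants. The system was proposed by Chaplain and Lolas \cite{CL}. Cancer cells, with density $u$, secrete an enzyme $v$ which degrades the tissue $w$. They move up the gradient of the enzyme (chemotaxis) and of the tissue (haptotaxis). The tissue is immobile and regrows at the remodeling rate $\eta$, competing with the cells for space. We always assume that, for some $\alpha\in(0,1)$,
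\begin{equation}\label{data}
0\le u_0,v_0,w_0\in C^{2+\alpha}(\Om),\quad u_0\not\equiv0,\quad
\tfrac{\partial u_0}{\partial n}=\tfrac{\partial v_0}{\partial n}=\tfrac{\partial w_0}{\partial n}=0\ \text{ on }\partial\Omega .
\end{equation}

When $w\equiv0$, \eqref{main} is the Keller-Segel system with logistic growth. For $N\ge3$ its solutions are known to be bounded when $\mu$ is large compared with $\chi$; see \cite{Win} and the survey \cite{BBTW}. Some condition of this kind is to be expected, since the parabolic-elliptic analogue in $\mathbb R^3$ has solutions which blow up if $\mu<\chi/3$ \cite{LWZ}. Without remodeling ($\eta=0$), $\Delta w$ obeys a one-sided pointwise bound. This leads to boundedness for $N=3$ and small $\chi/\mu$ \cite{Cao}, and to stabilization \cite{TW15}.

That pointwise bound is lost when $\eta>0$. For $N=2$, Tao and Winkler \cite{TW14} obtained global solutions when the enzyme equation is elliptic, and \eqref{main} itself was settled in \cite{PW17,KZ,PW18}; see \cite{MX} for recent work in a disk. For $N\ge3$, classical solvability has been obtained only for small data or for modified systems:
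\begin{itemize}
\item for small data in convex three-dimensional domains \cite{PW18};
\item for $N=3$ and $\chi=0$, with $\mu$ large compared with $\xi\eta$ \cite{Tao,FZ};
\item in convex domains, when the enzyme production is weakened to order $u^\beta$ with $\beta<\frac{N+6}{2(N+2)}$, that is, $\beta<\frac9{10}$ for $N=3$ \cite{TW19}.
\end{itemize}
Jin \cite{Jin} studied a version with porous medium diffusion, and explained why the methods used for $\eta=0$ fail for $\eta>0$. To our knowledge, global classical solvability of the full system \eqref{main} for arbitrary data has remained open for $N\ge3$, even when $\mu$ is large. This is the problem solved here.

\begin{defin}
A classical solution of \eqref{main} on $[0,T)$ is a triple of non-negative functions which belong to $C^{2+\alpha,1+\alpha/2}(\Om\times[0,T'])$ for each $T'<T$ and satisfy \eqref{main} pointwise. It is global if $T=\infty$.
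\end{defin}

Local existence is standard. We need it with an extension criterion that involves $u$ alone.

\begin{prop}\label{local}
Assume \eqref{data}. Then \eqref{main} has a unique classical solution on a maximal interval $[0,\Tm)$, and $u>0$ in $\Om\times(0,\Tm)$. If $u$ is bounded, then $\Tm=\infty$, the functions $v,\nabla v,w$ are bounded, and $ue^{-\xi w}$ is uniformly continuous on $\Om\times[0,\infty)$.
\end{prop}

Our main result is the following.

\begin{tm}\label{T1}
There is $\kappa>0$, depending only on $\Omega$, with the following property. If
\begin{equation}\label{H}
\chi\le\kappa\mu,
\end{equation}
then for all $\xi\ge0$, all $\eta>0$ and all data satisfying \eqref{data}, the classical solution of \eqref{main} is global, and
\[
\sup_{t\ge0}\big(\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|w(\cdot,t)\|_\infty\big)<\infty .
\]
\end{tm}

Up to the value of $\kappa$, \eqref{H} is the condition known for the system without tissue. In biological terms, once crowding is strong enough to control chemotaxis, no amount of haptotaxis or remodeling can make the cells collapse. Theorem \ref{T2} adds that, for large $\mu$, every solution converges to the tissue-free state $(1,1,0)$.

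The strategy has a parallel in the work of Lou and Salako \cite{LS} on a diffusing and a non-diffusing competitor with a common growth rate. They insert a bound for the diffusing species into the ODE, return the resulting bound to the parabolic equation, and repeat until one species is excluded. They also use the integral of the logarithm of the ratio of the two densities, which dissipates $\int|\nabla\ln u|^2$. In \eqref{main}, $u$ and $w$ form such a pair. Our iteration runs on shrinking parabolic cylinders instead of at large times, with the roles of the competitors exchanged. If the cells concentrate in a cylinder, a localized logarithmic functional bounds them from below. The ODE then reduces the tissue by a fixed factor in the next cylinder. After boundedly many steps, too little tissue is left for haptotaxis to matter. A global logarithmic functional, adapted from theirs, yields Theorem \ref{T2}.

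Several other tools are borrowed. The unknown $ue^{-\xi w}$ is classical in haptotaxis (see \cite{FT}), and its powers with exponent close to one were used for $N=2$ in \cite{KZ}. We use De Giorgi's iteration \cite{LSU}, the logarithmic estimates of Nash and Moser \cite{Nash,Moser}, and Hedberg's bound for potentials \cite{Hed}. Scale-invariant Morrey quantities and $\varepsilon$-regularity were recently applied by Shi, Wang and Yang \cite{SWY} to chemotaxis toward a diffusing signal that is consumed.

\section{Preliminaries}

This section contains the linear estimates that will be needed. The Neumann heat kernel $\Gamma(t,x,x')$ of $\Omega$ satisfies, for $0<t\le3$,
\begin{equation}\label{heat}
\Gamma+t^{\frac12}|\nabla_x\Gamma|+t|\Gamma_t|\le C_\Omega t^{-\frac N2}e^{-\frac{|x-x'|^2}{C_\Omega t}},\qquad
\Gamma\ge C_\Omega^{-1}t^{-\frac N2}e^{-\frac{C_\Omega|x-x'|^2}{t}};
\end{equation}
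see \cite{Mora} and \cite{CK}. Throughout, $C_\Omega$ denotes constants which depend only on $\Omega$, and $\omega_N$ is the volume of the unit ball.

Since $\partial\Omega$ is smooth, there is $r_\Omega\in(0,1]$ such that $\Omega\cap\{|x-x_0|<\rho\}$ is star-shaped with respect to a ball of radius $\rho/8$ whenever $x_0\in\Om$ and $\rho\le2r_\Omega$. For $x_0\in\Om$ and $0<r\le r_\Omega$ we set
\[
D=(\Omega-x_0)/r,\qquad B_\rho=\{y\in D:|y|<\rho\},\qquad Q_\rho=B_\rho\times(-\rho^2,0].
\]
The Sobolev and Poincar\'e inequalities hold on $B_\rho$, $\frac12\le\rho\le2$, with constants depending only on $N$.

\begin{lem}\label{DG}
Let $\psi$ be Lipschitz in $Q_1$. Suppose that for $0\le k\le1$ and $\frac12\le\rho<\rho'\le1$,
\begin{equation}\label{cacc}
\sup_{-\rho^2<s\le0}\int_{B_\rho}(\psi-k)_+^2+\iint_{Q_\rho}|\nabla(\psi-k)_+|^2\le\frac{\Lambda}{(\rho'-\rho)^8}\,|\{\psi>k\}\cap Q_{\rho'}| .
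\end{equation}
There is $\gamma=\gamma(N,\Lambda)>0$ such that $|\{\psi>0\}\cap Q_1|\le\gamma$ implies $\psi\le1$ in $Q_{1/2}$.
\end{lem}

\begin{proof}
Let $k_j=1-2^{-j}$, $\rho_j=\frac12(1+2^{-j})$ and $Y_j=|\{\psi>k_j\}\cap Q_{\rho_j}|$. By \eqref{cacc} and the parabolic Sobolev inequality,
\[
2^{-(j+1)(2+\frac4N)}Y_{j+1}\le\iint_{Q_{\rho_{j+1}}}(\psi-k_j)_+^{2+\frac4N}\le C(2^{8j}Y_j)^{1+\frac2N}.
\]
Hence $Y_j\to0$ if $Y_0$ is small.
\end{proof}

Next, let $z>0$ be of class $C^{2,1}$, let $A$ be of class $C^1$, and let $F$ be a continuous vector field which is $C^1$ in space, all up to the boundary. Assume that $1\le A\le\Lambda$, that $(A\nabla z+zF)\cdot n=0$ on $\partial D$, and that
\begin{equation}\label{super}
Az_s\ge\nabla\cdot(A\nabla z+zF)-\Lambda z\quad\text{and}\quad A_s\le\Lambda\qquad\text{on }\{z<1\}.
\end{equation}
These conditions persist when a cylinder $B_\rho\times(s_1-\rho^2,s_1]$, $\rho\le1$, is rescaled to $Q_1$, with $F$ replaced by $\rho F$.

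\begin{lem}\label{lower}
The following hold, with positive constants $s_0,C,c$ depending only on $N,\Lambda,\gamma$.
\begin{itemize}
\item[\rm(i)] If the above conditions hold in $Q_2$, $\iint_{Q_2}|F|^2\le\Lambda$ and $|\{z\ge1\}\cap Q_1|\ge\gamma>0$, then $\int_{B_1}(\ln\frac1z)_+\le C$ for $-s_0\le s\le0$, where $s_0\le\frac12$.
\item[\rm(ii)] If they hold in $Q_1$, $|F|\le\Lambda$ there and $\iint_{Q_1}(\ln\frac1z)_+\le\Lambda$, then $z\ge c$ in $Q_{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\Psi(z)=z-1-\ln z$ for $z<1$ and $\Psi(z)=0$ for $z\ge1$. Let $\zeta(y)=\min\{1,(2-|y|)_+\}$ and $\M(s)=\int A\zeta^2\Psi(z)$. Since $-1\le z\Psi'\le0$, \eqref{super} gives
\begin{align*}
\M'&\le-\int_{\{z<1\}}(A\nabla\ln z+F)\cdot(\zeta^2\nabla\ln z+2z\Psi'\zeta\nabla\zeta)+C+\Lambda\M\\
&\le-\frac12\int_{\{z<1\}}\zeta^2|\nabla\ln z|^2+C\Big(1+\int_{B_2}|F|^2\Big)+\Lambda\M .
\end{align*}
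Put $s_0=\gamma/(2\omega_N)$. The set $\mathcal T$ of times $s\in(-1,-s_0)$ at which $|\{z\ge1\}\cap B_1|\ge\gamma/4$ has measure at least $\gamma/(4\omega_N)$. For $s\in\mathcal T$, Poincar\'e's inequality gives $\int_{B_\rho}\Psi(z)^2\le C\int_{B_\rho}|\nabla\Psi(z)|^2$ for $1\le\rho\le2$. Multiplying by $2(2-\rho)$ and integrating in $\rho$, we get
\[
\M^2\le C\int\zeta^2\Psi(z)^2\le C\int_{\{z<1\}}\zeta^2|\nabla\ln z|^2 .
\]
Thus $Y=1+\M$ satisfies $Y'\le-c\mathbf 1_{\mathcal T}Y^2+\beta(s)Y$, where $\beta\ge0$ and $\int_{-1}^0\beta\le C$. The function $\tilde Y=Y\exp(-\int_{-1}^s\beta)$ then satisfies $(1/\tilde Y)'\ge c\mathbf 1_{\mathcal T}$. Hence $Y\le C$ on $[-s_0,0]$. As $(\ln\frac1z)_+\le\Psi+1$, (i) follows.

(ii) For $0<\varepsilon<1$ let $\psi=2-2z/\varepsilon\le2$. On $\{\psi>0\}$ we have
\[
A\psi_s\le\nabla\cdot(A\nabla\psi-2zF/\varepsilon)+2\Lambda,\qquad |2zF/\varepsilon|\le2\Lambda,\qquad A_s\le\Lambda .
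\]
Testing with $(\psi-k)_+$ times the square of a cut-off function gives \eqref{cacc}, with a constant independent of $\varepsilon$. Moreover $|\{\psi>0\}\cap Q_1|\le\Lambda/\ln\frac1\varepsilon$. For small $\varepsilon$, Lemma \ref{DG} yields $z\ge\varepsilon/2$ in $Q_{1/2}$.
\end{proof}

\section{Proof of Proposition \ref{local}}

Put $A=e^{\xi w}$, $a=u/A$ and $f=1-u-w$. The first equation of \eqref{main} becomes
\begin{equation}\label{adiv}
(Aa)_t=\nabla\cdot(A\nabla a-\chi u\nabla v)+\mu uf,\qquad \tfrac{\partial a}{\partial n}=0,
\end{equation}
or equivalently
\begin{equation}\label{anon}
a_t-\Delta a=(\xi\nabla w-\chi\nabla v)\cdot\nabla a-\chi a(\Delta v+\xi\nabla w\cdot\nabla v)+a\big(\mu f-\xi w(\eta f-v)\big).
\end{equation}

\noindent\emph{Local existence.} Consider the pairs $(a,w)$ with the prescribed initial values and with $a,w,\nabla a,\nabla w\in C^{\alpha,\alpha/2}(\Om\times[0,T])$. Given such a pair, solve the second equation of \eqref{main} for $v$. Then define a new $a$ by solving the Neumann heat equation with the right hand side of \eqref{anon}, and a new $w$ as $w_0+\int_0^tw(\eta f-v)$. By the Schauder estimates \cite{LSU}, $v$ and the new $a$ lie in $C^{2+\alpha,1+\alpha/2}$, and they depend on $(a,w)$ in a Lipschitz way on bounded sets. Returning to the weaker norm gains a positive power of $T$, and so does the time integral. Hence, for small $T$, the map is a contraction of the unit ball around the initial pair. The time $T$ depends only on the $C^{2+\alpha}$ norms of the data, and $w$ inherits the regularity of $a$ and $v$ from its ODE. This gives a unique maximal solution.

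The maximum principle shows that $v\ge0$ and that $a>0$ for $t>0$. The ODE for $w$ and integration of the first equation give
\begin{equation}\label{basic}
0\le w\le1+\|w_0\|_\infty e^{-\eta t},\qquad \frac{d}{dt}\int_\Omega u\le\mu\int_\Omega u-\frac{\mu}{|\Omega|}\Big(\int_\Omega u\Big)^2 .
\end{equation}

\noindent\emph{Uniform continuity.} Suppose that $u$ is bounded. Then so are $v,\nabla v$ and $A_t$, and $Aa_t=\nabla\cdot(A\nabla a+F_0)+G_0$ with bounded $F_0,G_0$. Fix $(x_0,t_0)$ and $r\le r_\Omega$ with $t_0>4r^2$, and use the variables $y=(x-x_0)/r$, $s=(t-t_0)/r^2$. Let $o(\rho r)$ be the oscillation of $a$ on $Q_\rho$. The functions
\[
\frac{a-\inf_{Q_2}a+r}{\frac12o(2r)+r}\qquad\text{and}\qquad\frac{\sup_{Q_2}a-a+r}{\frac12o(2r)+r}
\]
add up to $2$, so one of them, say $z$, is at least $1$ on half of $Q_1$. Its numerator is at least $r$, so $z$ satisfies \eqref{super} with $F$ and $\Lambda$ bounded independently of $x_0,t_0,r$. By Lemma \ref{lower}(i), and then (ii) on $Q_{\sqrt{s_0}}$, we get $z\ge c$ in $Q_\theta$ with $\theta=\sqrt{s_0}/2$. Hence $o(\theta r)\le(1-\frac c2)o(2r)+r$. Iterating this inequality shows that $a$ is uniformly H\"older continuous on $\Om\times[0,\Tm)$.

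\medskip
\noindent\emph{Extension.} Suppose in addition that $\Tm<\infty$. Let $q>(N+2)/(1-\alpha)$, and take norms over $\Omega\times(0,T)$ with $T<\Tm$. Then $\|v\|_{W^{2,1}_q}\le C$. Differentiating the ODE gives $|\nabla w|\le C(1+\int_0^t|\nabla a|)$. So \eqref{anon} and the $L^q$ estimates yield
\[
\|a\|_{W^{2,1}_q}\le C(1+\|\nabla a\|_{2q}^2).
\]
By uniform continuity, for each $\varepsilon>0$ there is $a_\varepsilon$ with $|a-a_\varepsilon|\le\varepsilon$ and $|\nabla a_\varepsilon|\le C_\varepsilon$. Write $|\nabla a|^2=\nabla a\cdot\nabla(a-a_\varepsilon)+\nabla a\cdot\nabla a_\varepsilon$, multiply by $|\nabla a|^{2q-2}$, and integrate the first term by parts. This gives
\[
\|\nabla a\|_{2q}^{2q}\le C\varepsilon\|D^2a\|_q\|\nabla a\|_{2q}^{2q-2}+C_\varepsilon\|\nabla a\|_{2q}^{2q-1}.
\]
For small $\varepsilon$, the last two inequalities bound $a$ in $W^{2,1}_q$ independently of $T$. Thus $a,v$ and their gradients are bounded in $C^{\alpha,\alpha/2}$, and by the ODE so are $w$ and $\nabla w$. The Schauder estimates for $v$ and then for $a$, together with the ODE, bound the solution in $C^{2+\alpha}(\Om)$ up to $\Tm$. It can therefore be continued, a contradiction. \qed

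\section{Proof of Theorem \ref{T1}}

By Proposition \ref{local}, it suffices to bound $u$. We assume \eqref{H}, where $\kappa\in(0,1)$ will be fixed in Lemmas \ref{morrey} and \ref{depleted}. In this section $C$ and $c$ may depend on the parameters and on the data, but never on $x_0,t_0,r$ or $T$ below.

Let $W=1+\|w_0\|_\infty$, $R=\xi W$ and $\sigma=\eta/\mu$. Fix $r_0\le\min\{r_\Omega,\mu\}$ with $(\mu+\eta)Wr_0^2\le1$ and $6r_0^2<\Tm$. For a vertex $(x_0,t_0)\in\Om\times(0,\Tm)$ and a scale $r\le r_0$, write $x=x_0+ry$ and $t=t_0+r^2s$, and set
\[
U=\mu r^2u,\quad \phi=\xi w,\quad A=e^\phi,\quad z=U/A,\quad b=r\chi\nabla_xv,\quad P=\mu r(v+|\nabla_xv|).
\]
With $g=\mu r^2(1-w)$ and $h=r^2(\eta(1-w)-v)$, we have in the variables $(y,s)$
\begin{equation}\label{resc}
\begin{gathered}
U_s=\nabla\cdot(A\nabla z-Ub)+U(g-U),\qquad \phi_s=\phi(h-\sigma U),\\
0\le\phi\le R,\qquad |b|\le\kappa P,\qquad |g|\le1,\qquad -1-P\le h\le\eta r^2\le1 .
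\end{gathered}
\end{equation}
The flux vanishes on $\partial D$. Hence, for $\Phi\in C^{1,1}_{\rm loc}(0,\infty)$ and Lipschitz $\zeta$,
\begin{equation}\label{id}
\begin{split}
\frac{d}{ds}\int_D\zeta A\Phi(z)={}&-\int_DA(\nabla z-zb)\cdot(\zeta\Phi''\nabla z+\Phi'\nabla\zeta)+\int_DA\Phi\zeta_s\\
&+\int_D\zeta A\big[z\Phi'(g-U)-\phi(h-\sigma U)(z\Phi'-\Phi)\big].
\end{split}
\end{equation}

For $V\ge0$, extended by zero outside its domain, define
\[
S_\rho V(y,s)=\rho^{-N-2}\int_{s-\rho^2}^s\int_{|y'-y|<\rho}V\,dy'ds',\qquad M_\ell V=\sup_{0<\rho\le\ell}S_\rho V .
\]
By the parabolic Hardy-Littlewood theorem, $M_\ell$ is bounded on $L^q(\mathbb R^{N+1})$ for $2\le q\le3$, with a bound depending only on $N$.

We now estimate $P$. Let $d=\max\{|x-x'|,\sqrt{t-t'}\}$. By \eqref{heat}, for $d\le r_0/2$ the kernels in Duhamel's formula for $v$ and $\nabla v$ are at most $C_\Omega d^{-N-1}\le C_\Omega\int_d^{2d}\rho^{-N-2}d\rho$. The rest of the formula is bounded, because $\int_\Omega u$ is bounded by \eqref{basic}. Therefore $v+|\nabla v|\le C_\Omega\int_0^{r_0}S_\rho u\,d\rho+C$, and so
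\[
P\le C_\Omega\int_0^{r_0/r}S_\rho U\,d\rho+C_0
\]
with a constant $C_0$ independent of the vertex and the scale. Suppose that $K\ge C_0$ and
\begin{equation}\label{K}
\mu\rho^2S_\rho u\le K\quad\text{in }\Om\times(0,T]\quad\text{for all }\rho\le r_0 .
\end{equation}
Then $S_\rho U\le K\rho^{-2}$ for $\rho\le r_0/r$. So up to time $T$, and for $0<\ell\le1$,
\begin{equation}\label{pot}
P\le C_\Omega\Big(\int_0^\ell S_\rho U\,d\rho+\frac K\ell\Big).
\end{equation}
Since $\int_0^\infty\min\{M,K\rho^{-2}\}\,d\rho=2\sqrt{KM}$, it follows that for every $k\ge0$,
\begin{equation}\label{hed}
P^2\le C_\Omega\big(KM_\ell[(U-k)_+]+k^2+K^2\ell^{-2}\big).
\end{equation}

The first lemma gives a bound at all scales. Its exponent $p$ is tied to the very quantity being estimated, and this is what keeps $\kappa$ independent of the tissue.

\begin{lem}\label{morrey}
If $\kappa=\kappa(\Omega)$ is small enough, then \eqref{K} holds with a constant $K$ independent of $T<\Tm$. Moreover, there is $p\in(1,\frac32]$ such that, whenever $t_0\ge5r^2$,
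\begin{equation}\label{bounds}
\sup_{-4\le s\le0}\int_De^{-|y|}U^p+\int_{-4}^0\int_De^{-|y|}\big(U^2+P^4+z^{p-2}|\nabla z|^2\big)\le C .
\end{equation}
\end{lem}

\begin{proof}
Choose $K_0\ge C_0$ so large that
\[
\kappa K_0\ge\max\{2,\ R/\ln2,\ 2\sigma R,\ R/\kappa,\ \mu\|u_0\|_\infty\}.
\]
Fix $T<\Tm$, and let $K$ be the smallest number in $[K_0,\infty)$ satisfying \eqref{K}. Put
\[
\lambda=\kappa K,\qquad p=1+1/\lambda,\qquad \zeta=e^{-|y|},\qquad E(s)=\int_D\zeta Az^p .
\]
Since $A^{1/\lambda}\le2$, we have $\frac12U^p\le Az^p\le U^p$. Let $0<t_0\le T$ and $l=|\nabla\ln z|$. By \eqref{resc} and \eqref{id} with $\Phi=z^p$,
\[
E'\le\int_D\zeta Az^p\Big[p\Big(-\frac{l^2}\lambda+\frac{l|b|}\lambda+l+|b|+1-U\Big)+\frac R\lambda(1+P+\sigma U)\Big].
\]
The last term in the bracket is at most $1+\kappa P+\frac12U$. By \eqref{hed} with $k=0$ and $\ell=1$, we have $\kappa^2P^2/\lambda\le C_\Omega(\kappa M_1U+\lambda)$. Young's inequality therefore gives
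\[
E'+E\le\int_D\zeta Az^p\Big[-\frac{l^2}{2\lambda}-\frac U2+C_\Omega(\lambda+\kappa M_1U)\Big].
\]
Multiply by $e^s$ and integrate over $(-t_0/r^2,0)$. The initial term is at most $C_\Omega\lambda^p$, and $C_\Omega\lambda U^p\le\frac1{16}U^{p+1}+C_\Omega\lambda^{p+1}$. The value $M_1U(y,s)$ involves only a backward unit cylinder, on which the weight $e^s\zeta$ varies by a bounded factor. So H\"older's inequality and the maximal inequality give
\[
\iint e^s\zeta U^pM_1U\le C_\Omega\iint e^s\zeta U^{p+1}.
\]
For small $\kappa=\kappa(\Omega)$ we arrive at
\begin{equation}\label{energy}
E(0)+\iint e^s\zeta\Big(\frac18U^{p+1}+\frac1{2\lambda}z^{p-2}|\nabla z|^2\Big)\le C_\Omega\lambda^{p+1}.
\end{equation}
By H\"older's inequality, and after decreasing $\kappa(\Omega)$,
\[
\mu r^2S_ru(x_0,t_0)=S_1U(0,0)\le C_\Omega\lambda=C_\Omega\kappa K\le K/2 .
\]
Since $x_0,t_0,r$ are arbitrary, \eqref{K} holds with $K/2$ in place of $K$. The minimality of $K$ forces $K=K_0$. Finally, \eqref{bounds} follows from \eqref{energy}, applied at the times $t_0+r^2s$ with $-4\le s\le0$, together with \eqref{hed} and the maximal inequality.
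\end{proof}

From now on $K$ and $p$ are fixed, and $t_0\ge5r^2$. The next two lemmas give local bounds in two situations: when the cells are sparse, and when they meet little tissue.

\begin{lem}\label{sparse}
There is $\gamma>0$ such that $|\{z>1\}\cap Q_1|\le\gamma$ implies $U+P\le C$ in $Q_{1/4}$.
\end{lem}

\begin{proof}
Let $1\le k\le16$ and $\Phi(z)=(\sqrt z-\sqrt k)_+^2$. For $z>k$,
\[
\Phi'=1-\sqrt{k/z},\qquad \Phi''=\tfrac12\sqrt k\,z^{-3/2},\qquad 0\le z\Phi'-\Phi\le4\sqrt z .
\]
Let $\frac12\le\rho<\rho'\le1$ and $\ell=(\rho'-\rho)/2$. In \eqref{id} take a cut-off function $\zeta$ which equals $1$ on $Q_\rho$, vanishes outside $Q_{\rho+\ell}$, and satisfies $|\nabla\zeta|^2\le C\ell^{-2}\zeta$ and $|\zeta_s|\le C\ell^{-2}$. On $\{z>k\}$ we have $Az\Phi'U\ge z^2-Cz^{3/2}$ and $z|b||\nabla\zeta|\le z^{1/2}P^2+C\ell^{-2}z^{3/2}$. Absorbing the terms linear in $\nabla z$ by Young's inequality, we obtain
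\begin{align*}
I(\rho)&:=\sup_{-\rho^2<s\le0}\int_{B_\rho}\Phi(z)+\iint_{Q_\rho\cap\{z>k\}}\big(z^2+|\nabla z^{1/4}|^2\big)\\
&\le C\iint_{Q_{\rho+\ell}\cap\{z>k\}}\big(\ell^{-2}z^{3/2}+z^{1/2}P^2\big).
\end{align*}
Let $V=(U-16e^R)_+\le e^Rz\mathbf 1_{\{z>k\}}$. By \eqref{hed}, $P^2\le C(M_\ell V+\ell^{-2})$. So for each $\varepsilon>0$ the last integrand is at most $\varepsilon z^2+\varepsilon(M_\ell V)^2+C_\varepsilon\ell^{-8}$. On $Q_{\rho+\ell}$, the function $M_\ell V$ involves only the values of $V$ in $Q_{\rho'}$. By the maximal inequality, a small $\varepsilon$ gives
\[
I(\rho)\le2^{-9}I(\rho')+C(\rho'-\rho)^{-8}|\{z>k\}\cap Q_{\rho'}| .
\]
Iterating along the radii $\rho'-2^{-j}(\rho'-\rho)$ removes the first term on the right. As $(z^{1/4}-k^{1/4})_+^2\le\Phi(z)$, the function $\psi=z^{1/4}-1$ satisfies \eqref{cacc}. For small $\gamma$, Lemma \ref{DG} gives $z\le16$, and hence $V=0$, in $Q_{1/2}$. Then \eqref{hed} with $\ell=\frac14$ bounds $P$ in $Q_{1/4}$.
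\end{proof}

\begin{lem}\label{depleted}
If $\kappa=\kappa(\Omega)$ is small enough, there are $\delta,\theta\in(0,1)$ such that $\iint_{Q_1}\phi U\le\delta$ implies $U+P\le C$ in $Q_\theta$.
\end{lem}

\begin{proof}
Let
\[
\rho_j=2^{-j},\qquad m_j=\rho_j^{2-N}\iint_{Q_{\rho_j}}U^2,\qquad \Sigma_i=\sum_{j=0}^i2^{j-i}m_j .
\]
Note that $m_j$ is the value of $\iint_{Q_1}U^2$ at the scale $\rho_jr$. Thus $m_j\le C$. By Lemma \ref{sparse} at the scale $\rho_ir$, it is enough to find a fixed $i$ with $m_i\le\gamma$.

We first estimate the drift on $Q_{\rho_j}$, $j\ge1$, using \eqref{pot} with $\ell=\frac12$. For $\rho\le\rho_j$ we have $\|S_\rho U\|_{L^2(Q_{\rho_j})}\le\omega_N\|U\|_{L^2(Q_{\rho_{j-1}})}$. For $\rho_{l+1}\le\rho\le\rho_l$ with $1\le l<j$, we have $S_\rho U\le C_\Omega\rho_l^{-2}m_{l-1}^{1/2}$ on $Q_{\rho_j}$. Hence
\[
\rho_j^{-N}\iint_{Q_{\rho_j}}P^2\le C_\Omega\Big(\sum_{l=1}^j2^{l-j}m_{l-1}^{1/2}\Big)^2+C\rho_j^2\le C_\Omega\Sigma_j+C\rho_j^2 .
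\]
Since $|b|\le\kappa P$ and $m_j\le\Sigma_j$, it follows that
\begin{equation}\label{drift}
\rho_j^{1-N}\iint_{Q_{\rho_j}}U|b|\le C_\Omega\kappa\Sigma_j+C\rho_j .
\end{equation}

Now fix $i\ge1$ and let $G(y,s)=r^N\Gamma(r^2(\rho_i^2-s),x_0+ry,x_0)$. It satisfies $G_s+\Delta G=0$ and the Neumann condition. By \eqref{resc},
\begin{equation}\label{test}
\frac{d}{ds}\int_DUG+\int_DU^2G=\int_DUb\cdot\nabla G+\int_DgUG+\int_D(A-1)(zG_s-\nabla z\cdot\nabla G).
\end{equation}
For $-1\le s\le0$, \eqref{heat} gives the following bounds:
\begin{itemize}
\item $G\ge C_\Omega^{-1}\rho_i^{-N}$ on $Q_{\rho_i}$;
\item $G+\rho_j|\nabla G|+\rho_j^2|G_s|\le C_\Omega\rho_j^{-N}$ on $Q_{\rho_j}\setminus Q_{\rho_{j+1}}$ if $1\le j<i$, and on $Q_{\rho_j}$ if $j=i$;
\item $G+|\nabla G|+|G_s|\le C_\Omega e^{-|y|}$ outside $Q_{1/2}$.
\end{itemize}
Integrate \eqref{test} over $(-1,0)$. By \eqref{bounds} and $|\nabla z|\le z^{p-2}|\nabla z|^2+z^{2-p}$, the term at $s=-1$ and all contributions from outside $Q_{1/2}$ are at most $C$. By \eqref{K}, the term with $g$ contributes at most $Ci$. Since $A-1\le C\phi$, \eqref{bounds} and H\"older's inequality give
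\[
\iint_{Q_1}(A-1)(z+|\nabla z|)\le C\delta+C\Big(\iint_{Q_1}(\phi z)^{2-p}\Big)^{1/2}\le C\delta^{1/4}.
\]
We multiply by $\rho_i^2$, and use \eqref{drift} and $\Sigma_j\le2^{i-j}\Sigma_i$. This yields
\[
m_i\le C_\Omega\kappa\sum_{j=1}^i4^{j-i}\Sigma_j+C2^{-i}+C2^{Ni}\delta^{1/4}\le\tfrac14\Sigma_i+C2^{-i}+C2^{Ni}\delta^{1/4},
\]
provided $\kappa=\kappa(\Omega)$ is small. This is the last restriction on $\kappa$. Since $\Sigma_i=m_i+\frac12\Sigma_{i-1}$, we get $\Sigma_i\le\frac23\Sigma_{i-1}+C2^{-i}+C2^{Ni}\delta^{1/4}$. Therefore
\[
m_i\le\Sigma_i\le C(2/3)^i+C2^{Ni}\delta^{1/4},
\]
with $C$ independent of $i$ and $\delta$. Choosing first $i$ and then $\delta$ makes $m_i\le\gamma$. The lemma follows with $\theta=\rho_i/4$.
\end{proof}

We come to the step which is iterated. A lower bound for the diffusing species is turned into a better upper bound for the immobile one.

\begin{lem}\label{step}
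There are $\varrho,\vartheta\in(0,1)$ and $r_1\in(0,r_0]$ such that, for $r\le r_1$ and $t_0\ge6r^2$,
\[
\text{either}\qquad U(0,0)\le C\qquad\text{or}\qquad\sup_{Q_\varrho}\phi\le\vartheta\sup_{Q_1}\phi .
\]
\end{lem}

\begin{proof}
By Lemma \ref{sparse} we may assume that $|\{z>1\}\cap Q_1|>\gamma$. From \eqref{resc},
\[
Az_s=\nabla\cdot(A\nabla z-zAb)+Az(g-U-\phi_s),\qquad\phi_s\le R,
\]
and $U\le e^R$ where $z<1$. So \eqref{super} holds with $F=-Ab$, which is bounded in $L^2(Q_2)$ by \eqref{bounds}. Lemma \ref{lower}(i) gives
\begin{equation}\label{log}
\int_{B_1}\big(\ln\tfrac1z\big)_+\le C\qquad\text{for }-s_0\le s\le0 .
\end{equation}

To make this pointwise, we need a cylinder on the axis $y=0$ in which the drift is bounded. The ODE in \eqref{resc} shows that $\sigma\int_{-1}^0\phi U\,ds\le2R$ for each $y$. The set $B_\rho\times(-s_0,0]$ contains $\lfloor s_0/\rho^2\rfloor$ disjoint cylinders of the form $B_\rho\times(s_1-\rho^2,s_1]$. If $\rho$ is a small enough constant, one of them satisfies
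\[
\rho^{-N}\int_{s_1-\rho^2}^{s_1}\int_{B_\rho}\phi U\le\frac{2R\,\omega_N}{\sigma\lfloor s_0/\rho^2\rfloor}\le\delta .
\]
Apply Lemma \ref{depleted} with vertex $(x_0,t_0+r^2s_1)$ and scale $\rho r$. It gives $|F|\le C$ in $B_{\theta\rho}\times(s_1-\theta^2\rho^2,s_1]$. By \eqref{log}, Lemma \ref{lower}(ii) applies on this cylinder. With $\varrho=\theta\rho/4$, we obtain
\[
U\ge z\ge c\qquad\text{in }B_{2\varrho}\times(s_1-4\varrho^2,s_1].
\]
If $(y,s)\in Q_\varrho$, then $s>s_1-\varrho^2$, and the ODE yields
\[
\phi(y,s)=\phi(y,-1)\exp\int_{-1}^s(h-\sigma U)\le\exp\big(\eta r^2-3c\sigma\varrho^2\big)\sup_{Q_1}\phi .
\]
It remains to choose $r_1$ with $\eta r_1^2\le c\sigma\varrho^2$, and $\vartheta=e^{-2c\sigma\varrho^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix an integer $J\ge1$ with $\vartheta^JRK\le\delta$. Let $x_0\in\Om$ and $6r_1^2\le t_0<\Tm$, and apply Lemma \ref{step} at the scales $\varrho^jr_1$, $0\le j<J$. Suppose that the second alternative holds each time. Then, at the scale $\varrho^Jr_1$,
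\[
\iint_{Q_1}\phi U\le\vartheta^JR\,S_1U(0,0)\le\vartheta^JRK\le\delta,
\]
and Lemma \ref{depleted} applies. So in every case $U(0,0)\le C$ at some scale $\varrho^jr_1$ with $j\le J$. This means that $\mu\varrho^{2J}r_1^2\,u(x_0,t_0)\le C$. Since $u$ is also bounded on $\Om\times[0,6r_1^2]$, the theorem follows from Proposition \ref{local}.
\end{proof}

\section{Dynamics of solutions of \eqref{main} when $\mu$ is large}

We now determine the outcome of the competition between the cells and the tissue. The remodeling rate is not assumed to be small, so degradation by the enzyme alone need not outweigh the regrowth of the tissue.

\begin{tm}\label{T2}
Given $\chi,\xi\ge0$ and $\eta>0$, there is $\mu_0=\mu_0(\Omega,\chi,\xi,\eta)$ such that, for $\mu\ge\mu_0$ and all data satisfying \eqref{data}, the solution is global and
\[
\lim_{t\to\infty}\big(\|u(\cdot,t)-1\|_\infty+\|v(\cdot,t)-1\|_\infty+\|w(\cdot,t)\|_\infty\big)=0 .
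\]
The decay of $w$ is exponential.
\end{tm}

We take $\mu\ge\max\{1,\chi/\kappa\}$, so that the solution is global and bounded. We use $A,a,f$ from Section 3, and write $\av{\cdot}$ for the mean over $\Omega$. In this section $C$ and $c$ depend only on $\Omega,\chi,\xi,\eta$. Constants $C'$ may also depend on $\mu$, on the solution and on $t_1$ below, but not on time. Let $\varepsilon\in(0,\frac12)$, to be fixed later. By \eqref{basic} there is $t_1\ge1$ such that $w\le1+\varepsilon$ and $\av u\le2$ for $t\ge t_1$. Set
\[
\mathcal E=\av{f^2+vw},\qquad \mathcal R=\av{|\nabla v|^2+w_t^2},\qquad \mathcal Q=\min\{\av u,\av w\}.
\]

\begin{lem}\label{errors}
For all $T>t_1$,
\[
\int_{t_1}^T\big(\mathcal Q+\mathcal R+\av{|w_t|}\big)\,dt\le C\int_{t_1}^T\mathcal E\,dt+C' .
\]
\end{lem}

\begin{proof}
For $t\ge t_1$ let $e=\int_t^{t+3}\mathcal E$, $m=\int_t^{t+1}\av u$ and $Y=\max_{[t,t+3]}\av w$. We claim that $\min\{m,Y\}\le Ce$. As $m\le2$, we may assume $e\le\frac14$. Then $m+Y\ge1-\sqrt e\ge\frac12$, and so $\min\{m,Y\}\le4mY$. Since $|\av w'|\le\frac16\av w+C\mathcal E$, either $Y\le Ce$, or $\av w\ge Y/4$ on $[t,t+3]$. By \eqref{heat} and Duhamel's formula,
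\begin{equation}\label{vlow}
v\ge cm\qquad\text{in }\Omega\times[t+2,t+3].
\end{equation}
Thus $e\ge cmY$ in the second case, and the claim follows. Summing over unit intervals gives the estimate for $\mathcal Q$, because $\mathcal E$ is bounded.

From $u\le1+|f|$ and $w\le2$ we get
\[
u^2\le2u+f^2,\qquad (u-1)^2\le4w+2f^2,\qquad uw\le\min\{2u,\,2w+f^2\}.
\]
Hence $\av{(u-\av u)^2}+\av{uw}\le C(\mathcal Q+\mathcal E)$. Testing the equation for $v$ with $v-\av v$ and with $(v-1)_+$ gives
\[
\int_{t_1}^T\av{|\nabla v|^2+(v-1)_+^2}\le\int_{t_1}^T\av{(u-\av u)^2+f^2}+C' .
\]
The lemma now follows from the inequalities
\[
w_t^2\le C\big(f^2+vw+(v-1)_+^2\big),\qquad |w_t|\le w_t+2vw+2\eta uw+C'e^{-\eta t},
\]
the second of which uses \eqref{basic}.
\end{proof}

The counterpart of the logarithmic functional of \cite{LS} compares $u$ with the immobile density $A/Z$, where $Z=\av A\ge1$:
\[
\M=\Big\langle\frac AZ\ln\frac{u}{A/Z}\Big\rangle=\ell+\ln Z,\qquad \ell=\frac{\av{A\ln a}}Z .
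\]
By Jensen's inequality, $\M\le\ln\av u$. With $\mathcal D=\av{A|\nabla\ln a|^2}$, Poincar\'e's inequality gives
\begin{equation}\label{poin}
\av{(\ln a-\ell)^2}\le C\mathcal D\qquad\text{for }t\ge t_1 .
\end{equation}
We also put $H(w)=\int_0^w(e^{\xi s}-1+s)s^{-1}ds$, $\mathcal N=\av{u+\frac\mu\eta H(w)}\ge0$ and $c_1=\min\{1,1/\eta\}$.

\begin{lem}\label{lyap}
For $t\ge t_1$,
\begin{gather}
Z\M'\ge\tfrac12\mathcal D+\mu\av{Af}-C\mathcal R,\label{L1}\\
\mathcal N'+\tfrac12\mathcal D+c_1\mu\mathcal E\le Z\M'+C\mathcal R .\label{L2}
\end{gather}
\end{lem}

\begin{proof}
Testing \eqref{adiv} with $1/a$ gives
\[
Z\M'=\mathcal D-\chi\av{A\nabla v\cdot\nabla\ln a}+\mu\av{Af}+\av{A_t(\ln a-\ell)} .
\]
So \eqref{L1} follows from \eqref{poin} and Young's inequality. Since $u+w-1=-f$,
\[
\mathcal N'=\mu\av{(A-f)f}-\tfrac\mu\eta\av{(A-1+w)v}\le\mu\av{Af}-c_1\mu\mathcal E .
\]
Together with \eqref{L1}, this proves \eqref{L2}.
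\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $L=\mu^{2/3}$ and $Z_*=e^{\xi(1+\varepsilon)}\ge Z$. At times $t\ge t_1$ when $\M<-L$, we shall replace $Z$ in \eqref{L2} by the constant $Z_*$. Multiplying \eqref{L1} by $Z_*/Z-1\ge0$ gives
\[
Z\M'\le Z_*\M'+\mu\mathcal B+C\mathcal R,\qquad \mathcal B:=(Z_*-Z)\av{Af}_- ,
\]
where $x_-=\max\{-x,0\}$. We claim that if $\varepsilon$ is small and $\mu$ is large depending on $\varepsilon$, then at these times
\begin{equation}\label{B}
\mu\mathcal B\le\tfrac12\mathcal D+\tfrac12c_1\mu\mathcal E+C\varepsilon\mu\mathcal Q+C'e^{-\eta t}.
\end{equation}
We may assume $\av{Af}<0$. Then
\[
c(Z_*-Z)\le1+\varepsilon-\av w\le\av{A(\varepsilon+u+f)}\le C(\varepsilon+\av u),\qquad \av{Af}_-\le C\av u+C'e^{-\eta t}.
\]
If $\av u\le\varepsilon$, then $\av w\ge\frac12$ for small $\varepsilon$. So $\mathcal Q=\av u$, and \eqref{B} follows.

Suppose that $\av u>\varepsilon$. We always have $\mathcal B\le C_1$ with $C_1=C_1(\xi)$, so \eqref{B} holds if $c_1\mathcal E\ge2C_1$. Otherwise $\av{u^2}\le4+\mathcal E\le C$, and by the Cauchy-Schwarz inequality the set $\{u>\varepsilon/2\}$ has measure at least $c\varepsilon^2$. Since $\ell\le\M<-L$, we have $\ln a-\ell\ge L/2$ on this set for large $\mu$. By \eqref{poin}, $\mathcal D\ge c\varepsilon^2\mu^{4/3}\ge2C_1\mu$ for large $\mu$. This proves \eqref{B}.

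Let $\M_\pm=(\M+L)_\pm$. By \eqref{L2} and \eqref{B}, for almost every $t\ge t_1$,
\[
\mathcal N'+Z_*\M_-'+\tfrac12c_1\mu\mathcal E\le Z\M_+'+C\mathcal R+C\varepsilon\mu\mathcal Q+C'e^{-\eta t}.
\]
As $0\le\M_+\le L+\ln2$, integration by parts gives $\int_{t_1}^TZ\M_+'\le C'+CL\int_{t_1}^T\av{|w_t|}$. Lemma \ref{errors} now yields
\[
Z_*\M_-(T)+\big(\tfrac12c_1\mu-C\varepsilon\mu-C\mu^{2/3}\big)\int_{t_1}^T\mathcal E\,dt\le C' .
\]
We fix $\varepsilon$ with $C\varepsilon\le c_1/4$, and then $\mu_0$ so large that \eqref{B} holds and the bracket is positive. It follows that $\int_{t_1}^\infty\mathcal E<\infty$ and that $\M$ is bounded below.

Hence $\av u\ge e^{\M}$ stays away from zero, and \eqref{vlow} gives $v\ge v_*>0$ for large $t$. For such $t$ we have $\av{(a-1)^2}\le C\av{f^2+w}\le C'\mathcal E$, which is integrable in time. Since $a$ is uniformly continuous by Proposition \ref{local}, $a\to1$ uniformly. As $u\ge a$, the ODE gives $w_t\le w(\eta(1-a)-v_*)$ for large $t$. So $w\to0$ uniformly and exponentially. Consequently $u=Aa\to1$ uniformly, and then $v\to1$ by comparison.
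\end{proof}

We end with two comments on the hypotheses. The constant $\kappa$ in Theorem \ref{T1} is not claimed to be optimal, and we do not know whether the exact threshold for boundedness is the same with and without the tissue. Unlike $\kappa$, the number $\mu_0$ in Theorem \ref{T2} depends on $\xi$ and $\eta$, and we do not determine the large time behavior for $\chi/\kappa\le\mu<\mu_0$.

\end{document}
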